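\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\loss}{loss}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{List-Decoding with Any Sampler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
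\maketitle

\begin{abstract}
The ABNNR encoding amplifies distance by writing down the restriction of a string to every set of a sampler. Dinur, Harsha, Kaufman, Livni Navon and Ta-Shma showed how to approximate-list-decode it from agreement $\gamma$, provided that the sampler extends to a double sampler whose failure probability is exponentially small in $1/\gamma$.

We remove both conditions. On every $(\alpha,\beta)$ sampler, the encoding can be approximate-list-decoded from every agreement $\gamma>\beta$. This is the whole possible range, and it goes beyond the Johnson bound $\gamma>\sqrt\beta$. For $\gamma\ge4\beta$ the list has size at most $2/\gamma$ and the approximation error is
$O\big(\alpha+\alpha/\sqrt{\gamma\log(\gamma/\beta)}\big)$.
The algorithm runs in deterministic polynomial time or in randomized near-linear time, over any alphabet.

Assuming the planted CSP conjecture of Feldman, Perkins and Vempala, this error is the best achievable in polynomial time, up to a constant factor, throughout the Johnson range. In particular, under the conjecture, the error $\alpha$ promised by the Johnson bound cannot be achieved efficiently on general samplers.
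\end{abstract}

\section{Introduction}
We study list-decoding on arbitrary \emph{samplers}. A collection $V_1$ of subsets of a ground set $V_0=[n]$ is an $(\alpha,\beta)$ sampler if, for each $f:V_0\to[0,1]$, at most a $\beta$ fraction of the sets see an average of $f$ that is more than $\alpha$ away from its global average. We write $G=(V_1,V_0)$ for the inclusion graph.

\paragraph{Samplers and distance amplification.}
The encoding of Alon, Bruck, Naor, Naor and Roth~\cite{ABNNR} sends $x\in\Sigma^n$ to $E_G(x)=(x|_S)_{S\in V_1}$. Strings at distance more than $\alpha$ are sent to words at distance at least $1-\beta$. The \emph{agreement} of $x$ with a received word $z=(z_S)_{S\in V_1}$ is the fraction of sets with $z_S=x|_S$. To \emph{approximate-list-decode} from agreement $\gamma$ with error $\eps$ is to find a list that contains a string $\eps$-close to each $x$ of agreement at least $\gamma$.

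\paragraph{Decoding and list-decoding.}
By the Johnson bound, a short list with error $\alpha$ exists whenever $\gamma>\sqrt\beta$. Dinur, Harsha, Kaufman, Livni Navon and Ta-Shma~\cite{DHKNT} observed this, and asked for an algorithm that reaches this radius. Their main theorem gives a polynomial time algorithm, with list size $70/\gamma^2$, under two extra hypotheses. The sampler must form the lower two layers of a \emph{double sampler}, which they build from high dimensional expanders, and $\beta$ must be exponentially small in $1/\gamma$. Our main result needs neither.

\begin{theorem}[Main, informal; see Theorem~\ref{thm:main}]\label{thm:informal}
Let $G$ be any $(\alpha,\beta)$ sampler, of size $N$, and let $\gamma\ge4\beta$. Over any alphabet, $E_G$ can be approximate-list-decoded from agreement $\gamma$ with list size $2/\gamma$ and error
\[
\eps=O\left(\alpha+\frac{\alpha}{\sqrt{\gamma\log(\gamma/\beta)}}\right).
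\]
This takes deterministic time $\poly(N,1/\gamma,1/\eps)$, or randomized time $N\cdot\poly(\log N,1/\gamma,1/\eps)$.
\end{theorem}

When $\beta\le\exp(-\Omega(1/\gamma))$, as in~\cite{DHKNT}, the error is $O(\alpha)$. The formal version covers every $\gamma>\beta$, while for $\gamma\le\beta$ exponentially long lists can be necessary. For small enough $\beta$ it also gives the optimal list size $\lfloor1/\gamma\rfloor$, with a worse dependence of the error on $\gamma$.

One would like to remove the second term of the error, and so match the Johnson bound on every sampler. We show that this term is inherent, including its logarithm, if a standard average-case conjecture holds.

\begin{theorem}[Informal; see Theorem~\ref{thm:hard}]\label{thm:hard-informal}
Assume the planted CSP conjecture of Feldman, Perkins and Vempala~\cite{FPV}. For all constants $\alpha,\beta,\gamma\in(0,\frac12]$, a polynomial time algorithm that approximate-list-decodes from agreement $\gamma$ on all $(\alpha,\beta)$ samplers has error
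\[
\Omega\left(\min\left\{1,\ \alpha+\frac{\alpha}{\sqrt{\gamma\log(1/\beta)}}\right\}\right).
\]
This holds over the binary alphabet, and with no restriction on the list size.
\end{theorem}

If $\gamma\ge\sqrt\beta$ then $\log(\gamma/\beta)\ge\frac12\log(1/\beta)$, so the two theorems match up to a constant factor. At the other end, when $\gamma=\Theta(\beta)$, the error in Theorem~\ref{thm:informal} is unconditionally optimal for lists of bounded size (Claim~\ref{claim:limits}).

The main theorem has two consequences for particular graphs. The first is that ordinary expanders give a rate polynomial in $\gamma$. The rate in~\cite{DHKNT} is doubly exponentially small in $1/\gamma$.

\begin{corollary}\label{cor:codes}
For all $\gamma,\eps\in(0,1)$ there is an explicit infinite family of graphs $G$ for which $E_G$ has rate $\Omega(\eps^2\gamma^2)$ and is approximate-list-decodable from agreement $\gamma$, with error $\eps$ and list size $2/\gamma$, within the time bounds of Theorem~\ref{thm:informal}. If a code $\mathcal C\subseteq\Sigma^n$ has a unique decoder for an $\eps$ fraction of errors, then at most $2/\gamma$ further calls to it list-decode $E_G(\mathcal C)$ from a $1-\gamma$ fraction of errors.
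\end{corollary}

The second, Corollary~\ref{cor:double}, explains what the third layer of a double sampler provides. When the upper sampler is good enough, the error is within a constant factor of that of the local samplers, all the way to their Johnson bound. The loss in Theorem~\ref{thm:hard-informal} then disappears, and no exponentially small parameter is needed.

\subsection{Related work}
Guruswami and Indyk~\cite{GI} gave linear time list-decodable codes by a recursive construction on expanders. After~\cite{DHKNT}, Alev, Jeronimo, Quintana, Srivastava and Tulsiani~\cite{AJQST} used the Sum-of-Squares hierarchy to decode direct sums and products on splittable hypergraphs. Jeronimo, Srivastava and Tulsiani~\cite{JST21} obtained near-linear time under splittability. Dikstein and Hopkins~\cite{DH} improved the parameters of double samplers. Dikstein, Hopkins, Impagliazzo and Pitassi~\cite{DHIP} gave \emph{local} approximate-list-decoders on specially constructed high dimensional expanders. Our decoder is not local.

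The closest results concern the Alon--Edmonds--Luby construction, of which ABNNR is the case of a repetition inner code. On spectral expanders it was decoded up to the Johnson bound in~\cite{JST23}. Srivastava and Tulsiani~\cite{ST}, and Jeronimo and Singh~\cite{JS}, decode it in near-linear time using weak regularity. Specialized to ABNNR, the theorem of~\cite{ST} needs a normalized second singular value $\lambda=O(\eps^2\gamma^2)$, even for bits, and enumerates $\exp(\poly(1/\eps\gamma))$ candidates. Ours needs $\lambda=O(\eps\gamma)$, and its running time is polynomial in all parameters. With other inner codes those works achieve capacity, so they give much better rates than Corollary~\ref{cor:codes}. Our subject, as in~\cite{DHKNT}, is the generic decoder.

All these algorithms assume spectral or high dimensional expansion. We know of no earlier one that is proved to work from the sampling property alone.

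\subsection{The list-decoding algorithm}
The algorithm builds a small \emph{dictionary} of real vectors indexed by pairs (coordinate, symbol). Every set $S$ then extends its local view $z_S$ to a global guess $q_S$ in the span of the dictionary, by solving a regularized least squares problem. The output is obtained by clustering these guesses.

The dictionary grows greedily, in the spirit of weak regularity~\cite{FK}. Suppose that many sets that agree with some $x$ still have a high least squares cost. Adding $x$ to the dictionary would help all of them. We cannot find $x$, but a semidefinite relaxation finds vectors that help as much, up to a constant factor. A potential function, the average \emph{reciprocal} cost, bounds the total weight that is ever added.

It remains to show that a set of low cost that agrees with $x$ makes a good guess. The sampling property does not apply directly, because $q_S$ depends on $S$. We prove that most sets of a sampler estimate \emph{simultaneously} all the functions $i\mapsto\sin(\varphi+\ip{a}{b_i})$, where the $b_i$ are fixed unit vectors and $\norm{a}^2$ may be as large as $\Omega(\log(\gamma/\beta))$. This is the source of the logarithm. The statement is applied once for each $x$, with no union bound over a list, and this is what takes us past the Johnson bound.

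\subsection{Future directions}
Theorem~\ref{thm:hard-informal} is conditional, and we do not know how to base it on $\mathrm{P}\ne\mathrm{NP}$. Also, when $\gamma/\beta$ tends to infinity more slowly than every power of $1/\beta$, our bounds on the error differ by a factor of up to $O\big(\sqrt{\log(1/\beta)/\log(\gamma/\beta)}\big)$. We have not optimized the error as $\gamma/\beta\to1$.

\section{Preliminaries and Notations}

\subsection{Samplers}
We allow arbitrary weights. The ground set $V_0=[n]$ carries a distribution $\mu$, the multiset $V_1$ carries a distribution $\pi$, and each $S\in V_1$ carries a distribution $\mu_S$ on its elements. In an \emph{unweighted} sampler all of these are uniform. The \emph{size} of $G$ is $N=n+\sum_S|S|$. We write $\dist(x,y)=\Pr_{i\sim\mu}[x_i\ne y_i]$, and $\dist_S$ for the same quantity under $\mu_S$. For a function $f$ from $V_0$ to a vector space, let
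\[
\Delta_Sf=\E_{i\sim\mu}[f(i)]-\E_{i\sim\mu_S}[f(i)].
\]

\begin{definition}
$G$ is an $(\alpha,\beta)$ sampler if $\Pr_{S\sim\pi}[|\Delta_Sf|>\alpha]\le\beta$ for all $f:V_0\to[0,1]$.
\end{definition}

Throughout, $\alpha,\beta>0$. Given $\theta\in(\beta,1]$, put
\begin{equation}\label{eq:params}
\sigma=\frac{\theta-\beta}3,\qquad \delta=\frac\sigma\theta,\qquad \Lambda=\frac16\ln\frac{e\theta}\beta,\qquad \alpha_*=\frac{600\alpha}{\delta^2}.
\end{equation}
The decoder uses the sampling property only through the next theorem, which is proved in Section~\ref{sec:vectors}.

\begin{theorem}[Simultaneous sampling]\label{thm:simul}
Let $G$ be an $(\alpha,\beta)$ sampler, and let $b_1,\dots,b_n\in\R^m$ have norm at most $1$. There is a set $B\subseteq V_1$ with $\pi(B)\le\beta+2\sigma$ such that for all $S\notin B$, all $\varphi\in\R$ and all $a\in\R^m$ with $\norm a^2\le\Lambda$,
\[
\big|\Delta_S\big(i\mapsto\sin(\varphi+\ip a{b_i})\big)\big|\le\alpha_*.
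\]
\end{theorem}

\subsection{Soft words and dictionaries}
A \emph{soft word} is a vector $q\in\R^{V_0\times\Sigma}$, with blocks $q(i)\in\R^\Sigma$. Let
\[
\ip q{q'}_\mu=\E_{i\sim\mu}\ip{q(i)}{q'(i)},\qquad \ip q{q'}_S=\E_{i\sim\mu_S}\ip{q(i)}{q'(i)},
\]
with corresponding seminorms $\norm\cdot_\mu$ and $\norm\cdot_S$. A string $x$ is represented by the indicator $\chi_x$ of the pairs $(i,x_i)$. A local view $z_S$ is represented by the indicator $\zeta_S$ of the pairs $(i,z_S(i))$, $i\in S$.

Let $\Omega=\{(i,z_S(i)):i\in S\in V_1\}$, so that $|\Omega|\le N$. We regard vectors in $\R^\Omega$ as soft words that vanish outside $\Omega$. A \emph{dictionary} is a matrix $U\in\R^{\Omega\times m}$. Its \emph{width} is $\max_i\norm{U_i}_F^2$, where $U_i$ consists of the rows $(i,\cdot)$.

\subsection{Maximizing a quadratic form}
For a positive semidefinite $K\in\R^{\Omega\times\Omega}$, let
\[
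\opt(K)=\max\{f^\top Kf:\ \norm{f(i)}\le1\text{ for all }i\}.
\]
The following is a variant of the fast semidefinite solvers of Klein and Lu~\cite{KL} and Arora and Kale~\cite{AK}. We prove it in Appendix~\ref{app:sdp}. Running times count arithmetic operations.

\begin{lemma}\label{lem:sdp}
Let $\kappa=2^{-15}$. Given $K\succeq0$, one can find in deterministic time $\poly(N)$ a dictionary $F$ of width at most $1$, with at most $N$ columns, such that $\tr(F^\top KF)\ge\kappa\opt(K)$. A randomized algorithm does so with failure probability $\rho$ and $k=O(\log(N/\rho))$ columns. It uses $k\polylog N$ products of $K$ with a vector, and $kN\polylog N$ other operations.
\end{lemma}

\section{The Approximate List-Decoding Algorithm}
The formal theorem also allows a fraction $\eta$ of errors inside each agreeing set.

\begin{theorem}[Main Theorem]\label{thm:main}
There is an absolute constant $C$ such that the following holds. Let $G$ be an $(\alpha,\beta)$ sampler of size $N$, let $\beta<\theta<\gamma\le1$ and $\eta\ge0$, and put
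\[
\eps=C\eta+\frac{C\alpha}{(1-\beta/\theta)^{5/2}}\left(1+\frac1{\sqrt{\theta\ln(e\theta/\beta)}}\right).
\]
A deterministic algorithm, given $G$, these parameters and a word $z$ over any alphabet, outputs a list $L_{out}$ of at most $1/(\gamma-\theta)$ strings. Every $x$ with
\[
\Pr_{S\sim\pi}[\dist_S(x,z_S)\le\eta]\ge\gamma
\]
is $\eps$-close to a string in $L_{out}$. The running time is $P\cdot\poly(N)$, where $P=\poly\big(\frac1\eps,\frac1{\theta-\beta},\frac1{\gamma-\theta}\big)$. A randomized version runs in time $P\cdot N\polylog N$ and succeeds with probability at least $1-1/N$.
\end{theorem}

Theorem~\ref{thm:informal} is the case $\theta=\gamma/2$ and $\eta=0$.

\subsection{The list-decoding algorithm}
With the notation of~\eqref{eq:params}, set
\[
\eps_0=8\eta+\alpha_*\Big(1+\frac1{\sqrt{\sigma\Lambda}}\Big),\qquad t=\frac{\eps_0}8,\qquad W=\frac{64}{\kappa\sigma\eps_0},\qquad r^2=\frac{150\eps_0}\kappa .
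\]
We will achieve error $18r^2$, which is at most $\eps$ for a large enough $C$. We assume $\eps<1$, and hence $\eps_0<1$, since otherwise any one string is a valid output.

The \emph{loss} of a soft word $q$ at a set $S$ is
\begin{align}
\loss_S(q)&=\big(\norm q_\mu^2-2\ip q{\zeta_S}_S+1\big)+\norm{q-\zeta_S}_S^2\label{eq:loss1}\\
&=\norm q_\mu^2+\norm{q-2\zeta_S}_S^2-2.\label{eq:loss2}
\end{align}
If $z_S=x|_S$, the bracket in~\eqref{eq:loss1} is the estimate of $\norm{q-\chi_x}_\mu^2$ that is available to $S$. It may be negative.

Start with the empty dictionary $U$.
\begin{enumerate}
\item\textbf{Extending the local views.} For each $S$ compute the \emph{cost}
\[
c_S=\min_w\ \loss_S(Uw)+\norm w^2
\]
and the minimizer $w_S$. Write $q_S=Uw_S$. Call $S$ \emph{active} if $c_S>\eps_0$.

\item\textbf{Growing the dictionary.} Let $\nabla_S(f)=2\ip{q_S}f_\mu+2\ip{q_S-2\zeta_S}f_S$, and define $K\succeq0$ by
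\[
f^\top Kf=\sum_{S\text{ active}}\pi(S)\,\frac{\nabla_S(f)^2}{c_S^2}\qquad(f\in\R^\Omega).
\]
Obtain $F$ from Lemma~\ref{lem:sdp}. If $\tr(F^\top KF)\ge\kappa\sigma/4$, append the columns of $\sqrt t\,F$ to $U$ and return to Step 1. Otherwise go to Step 3.

\item\textbf{Clustering.} Initially all sets are unmarked. Call $S$ a \emph{center} if the unmarked sets $S'$ with $\norm{q_S-q_{S'}}_\mu\le2r$ have total weight at least $\gamma-\theta$. While there is a center $S$, mark these sets $S'$ and add the \emph{rounding} of $q_S$ to $L_{out}$. The rounding puts at coordinate $i$ a symbol $a$ that maximizes $q_S(i,a)$ subject to $(i,a)\in\Omega$, or any symbol if there is no such pair.
\end{enumerate}

\subsection{Algorithm parameters}
\paragraph{Output list size.} Each output marks new sets of weight at least $\gamma-\theta$, so $|L_{out}|\le1/(\gamma-\theta)$.

\paragraph{Runtime.} By Lemma~\ref{lem:width} below, there are $O(1/(\sigma\eps_0^2))$ rounds. So the number $m$ of columns of $U$ is at most $PN$ in the deterministic version, and at most $P\log N$ in the randomized one. We store the vectors $w_S$, and compute $q_S$ only when it is rounded.

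The matrices $U_i^\top U_i$, and their averages under $\mu$ and all the $\mu_S$, take $O(Nm^2)$ operations. Each $w_S$ then solves an $m\times m$ positive definite linear system. Since
\[
\nabla_S(f)=2w_S^\top\Big(\E_{i\sim\mu}U_i^\top f(i)+\E_{i\sim\mu_S}U_i^\top f(i)\Big)-4\ip{\zeta_S}f_S,
\]
the map $f\mapsto(\nabla_S(f))_S$ and its transpose take $O(N(m+1))$ operations, and so does a product with $K$. Finally, $\norm{q_S-q_{S'}}_\mu^2$ is a fixed quadratic form in $w_S-w_{S'}$, so testing one candidate center takes $O(Nm^2)$ operations.

\paragraph{Randomness.} The deterministic version tests all candidate centers. The randomized version draws $O(\log(NP)/(\gamma-\theta))$ candidates from $\pi$ in each search, and stops if none is a center. It also runs Lemma~\ref{lem:sdp} with failure probability $1/\poly(NP)$. Thus, with probability at least $1-1/N$, every call to the lemma succeeds and
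\begin{equation}\label{eq:stop}
\text{when Step 3 ends, the centers have total weight less than }\gamma-\theta .
\end{equation}
We assume this from now on. In the deterministic version it always holds.

\subsection{Expanders and double samplers}
\begin{proof}[Proof of Corollary~\ref{cor:codes}]
Let $G$ be a $d$-regular bipartite graph with normalized second singular value $\lambda$. For $f:V_0\to[0,1]$ we have $\E_S(\Delta_Sf)^2\le\lambda^2/4$. By Chebyshev's inequality, $G$ is a $(\lambda/\sqrt\gamma,\gamma/4)$ sampler, so Theorem~\ref{thm:informal} gives error $O(\lambda/\gamma)$. Ramanujan graphs~\cite{LPS} make this at most $\eps$ with $d=O(1/(\eps\gamma)^2)$, and the rate is $1/d$. For the last assertion, run the unique decoder on each string of $L_{out}$, and keep the codewords of agreement at least $\gamma$.
\end{proof}

An $((\alpha,\beta),(\alpha_0,\beta_0))$ double sampler~\cite{DHKNT} has a further layer $V_2$ of larger subsets. One draws $T\in V_2$, then a set $S\subset T$ of $V_1$, and then $i\in S$. The graph $(V_2,V_1)$ must be an $(\alpha,\beta)$ sampler. For each $T$, the sets $S\subset T$ must form an $(\alpha_0,\beta_0)$ sampler over $T$.

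\begin{corollary}\label{cor:double}
Let $G$ be the lower two layers of such a double sampler. Let $\gamma\le1$ satisfy $\gamma_0:=\gamma-\alpha>\sqrt{\beta_0}$, put $\ell=\lfloor(\gamma_0-\beta_0)/(\gamma_0^2-\beta_0)\rfloor$, and suppose $\beta\le1/(8\ell)$. Then $E_G$ can be approximate-list-decoded from agreement $\gamma$ with list size $4\ell$ and error $O(\alpha_0+\alpha\sqrt\ell)$. This takes an exhaustive search in each $T$ and one call to Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
The local step follows~\cite{DHKNT}. For each $T$, among the strings on $T$ of local agreement at least $\gamma_0$, take a maximal family with pairwise distances greater than $\alpha_0$. Two members coincide on at most a $\beta_0$ fraction of the sets $S\subset T$. By the Johnson bound the family has at most $\ell$ members. Pad it to exactly $\ell$, and split $T$ into $\ell$ copies of equal weight, each carrying one member.

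These copies form an $(\alpha,\beta)$ sampler over $V_0$, as one sees by applying the sampling property of $(V_2,V_1)$ to $S\mapsto\E_{i\sim\mu_S}f(i)$. If $x$ has agreement at least $\gamma$, then it has local agreement at least $\gamma_0$ on at least a $1-\beta\ge\frac12$ fraction of the sets $T$. On each such $T$ it is $\alpha_0$-close to a member. Apply Theorem~\ref{thm:main} with $\eta=\alpha_0$, agreement $1/(2\ell)$ and $\theta=1/(4\ell)\ge2\beta$.
\end{proof}

\section{Proof of Correctness}
Expanding~\eqref{eq:loss2} gives, for every soft word $f$,
\begin{equation}\label{eq:expand}
\loss_S(q_S+f)=\loss_S(q_S)+\nabla_S(f)+\norm f_\mu^2+\norm f_S^2.
\end{equation}

\subsection{Growing the dictionary}
\begin{lemma}\label{lem:width}
Step 2 extends $U$ at most $W/t$ times. The final dictionary has width at most $W$.
\end{lemma}

\begin{proof}
Consider the potential
\[
\Phi=\E_{S\sim\pi}\frac1{\max\{c_S,\eps_0/2\}}\in[0,2/\eps_0].
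\]
Extending $U$ increases no cost. Fix a round in which $U$ is extended, and an active set $S$. Let $u_S$ be the vector of values of $\nabla_S$ on the columns of $F$.

As $F$ has width at most $1$, every block of $Fv$ has norm at most $\norm v$. Also $\loss_S(q_S)\le c_S\le\loss_S(0)=2$, so $\norm{q_S}_\mu^2+\norm{q_S-2\zeta_S}_S^2\le4$. By Cauchy--Schwarz, $|\ip{u_S}v|=|\nabla_S(Fv)|\le2\sqrt8\norm v$ for all $v$. Hence $\norm{u_S}^2\le32$.

Use the coefficients $(w_S,v)$ in the extended dictionary, where $v=-\sqrt t\,u_S/4$. By~\eqref{eq:expand} and $2t+1\le2$, the new cost is at most
\[
c_S+\sqrt t\ip{u_S}v+(2t+1)\norm v^2\le c_S-\xi_S,\qquad\text{where }\xi_S=\frac{t\norm{u_S}^2}8\le\frac{\eps_0}2.
\]
Since $c_S-\xi_S\ge\eps_0/2$, the term of $S$ in $\Phi$ grows by at least $\frac1{c_S-\xi_S}-\frac1{c_S}\ge\xi_S/c_S^2$. Summing over the active sets, $\Phi$ grows by at least $\frac t8\tr(F^\top KF)\ge t\kappa\sigma/32$. This can happen at most $64/(t\kappa\sigma\eps_0)=W/t$ times, and each extension adds at most $t$ to the width.
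\end{proof}

From now on $U$, $c_S$, $w_S$, $q_S$ and $K$ have their final values. Fix a string $x$ for which $A=\{S:\dist_S(x,z_S)\le\eta\}$ has weight at least $\gamma$, and write $\chi=\chi_x$.

\begin{lemma}\label{lem:active}
The active sets in $A$ have total weight less than $\sigma$.
\end{lemma}

\begin{proof}
The stopping rule and Lemma~\ref{lem:sdp} give $\opt(K)<\sigma/4$. Let $\bar\chi$ be $\chi$ with its entries outside $\Omega$ replaced by zero. For $S\in A$,
\[
\loss_S(\bar\chi)=\norm{\bar\chi}_\mu^2+\norm{\bar\chi}_S^2-4\ip{\bar\chi}{\zeta_S}_S+2\le4\eta\le\eps_0/2 .
\]
The function $s\mapsto\loss_S(sq_S)+s^2\norm{w_S}^2$ is minimized at $s=1$, so $\nabla_S(q_S)=-2\norm{w_S}^2$. Now~\eqref{eq:expand}, with $f=\bar\chi-q_S$, gives
\[
\loss_S(\bar\chi)\ge\loss_S(q_S)+2\norm{w_S}^2+\nabla_S(\bar\chi)\ge c_S+\nabla_S(\bar\chi).
\]
For an active $S\in A$ it follows that $-\nabla_S(\bar\chi)\ge c_S/2$. The weight of these sets is therefore at most $4\bar\chi^\top K\bar\chi\le4\opt(K)<\sigma$.
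\end{proof}

\subsection{Extending the local views}
Let $b_i$ be row $(i,x_i)$ of $U/\sqrt W$, or zero if $(i,x_i)\notin\Omega$. By Lemma~\ref{lem:width}, $\norm{b_i}\le1$. Let $B$ be the set that Theorem~\ref{thm:simul} gives for these vectors, and let $A'$ consist of the inactive sets in $A\setminus B$. By Lemma~\ref{lem:active},
\begin{equation}\label{eq:good}
\pi(A')\ge\gamma-\beta-3\sigma=\gamma-\theta.
\end{equation}

\begin{lemma}\label{lem:close}
Every $S\in A'$ satisfies $\norm{q_S-\chi}_\mu\le r$.
\end{lemma}

\begin{proof}
Write $q=q_S$ and $w=w_S$. Define
\[
\psi(i)=1-q(i,x_i)=1-\sqrt W\ip w{b_i},\qquad \frac1s=2+\sqrt{W/\Lambda}\,\norm w .
\]
Then $s\psi(i)=s+\ip a{b_i}$, where $a=-s\sqrt W\,w$ satisfies $\norm a^2\le\Lambda$. As $S\notin B$, we have $|\Delta_S\sin(s\psi)|\le\alpha_*$. Use the inequality $|u-\sin u|\le u^2/2$, together with $s\le\frac12$ and $\psi(i)^2\le\norm{q(i)-\chi(i)}^2$. This gives
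\[
\ip q\chi_S-\ip q\chi_\mu=\Delta_S\psi\le\frac{\alpha_*}s+\frac14\norm{q-\chi}_\mu^2+\frac14\norm{q-\chi}_S^2 .
\]
Substitute this into $\norm{q-\chi}_\mu^2=\norm q_\mu^2-2\ip q\chi_\mu+1$ and rearrange:
\begin{equation}\label{eq:transfer}
\tfrac12\norm{q-\chi}_\mu^2\le\norm q_\mu^2+1-2\ip q\chi_S+\tfrac12\norm{q-\chi}_S^2+\frac{2\alpha_*}s .
\end{equation}

Next we replace $\chi$ by $\zeta_S$ on the right. Let $p=q-\zeta_S$, $h=\chi-\zeta_S$ and $\eta_S=\dist_S(x,z_S)\le\eta$. Then $\norm h_S^2=2\eta_S$ and $\ip{\zeta_S}h_S=-\eta_S$. Therefore
\begin{align*}
-2\ip q\chi_S+\tfrac12\norm{q-\chi}_S^2
&=-2\ip q{\zeta_S}_S+\tfrac12\norm p_S^2-3\ip ph_S+3\eta_S\\
&\le-2\ip q{\zeta_S}_S+\norm p_S^2+12\eta,
\end{align*}
where we used $-3\ip ph_S\le\frac12\norm p_S^2+\frac92\norm h_S^2$. By the AM--GM inequality, $2\alpha_*/s\le4\alpha_*+\norm w^2+\alpha_*^2W/\Lambda$. With~\eqref{eq:loss1}, inequality~\eqref{eq:transfer} becomes
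\[
\tfrac12\norm{q-\chi}_\mu^2\le c_S+12\eta+4\alpha_*+\frac{\alpha_*^2W}\Lambda .
\]
Since $S$ is inactive, $c_S\le\eps_0$. The definition of $\eps_0$ gives $12\eta+4\alpha_*\le4\eps_0$ and $\alpha_*^2/(\sigma\Lambda)\le\eps_0^2$, so the last term is at most $64\eps_0/\kappa$. The right side is thus at most $69\eps_0/\kappa\le r^2/2$.
\end{proof}

\subsection{Clustering}
By Lemma~\ref{lem:close}, the guesses $q_S$ for $S\in A'$ are within $2r$ of each other. If no set of $A'$ were marked at the end, then by~\eqref{eq:good} every set of $A'$ would be a center, contradicting~\eqref{eq:stop}. So some set of $A'$ was marked. The center $S$ that marked it satisfies $\norm{q_S-\chi}_\mu\le3r$.

Let $y\in L_{out}$ be the rounding of $q_S$, and suppose $y_i\ne x_i$. Either $(i,x_i)\notin\Omega$, in which case $q_S(i,x_i)=0$, or $q_S(i,y_i)\ge q_S(i,x_i)$. In both cases $\norm{q_S(i)-\chi(i)}^2\ge\frac12$. Hence $\dist(x,y)\le18r^2$, which completes the proof of Theorem~\ref{thm:main}.\qed

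\section{Samplers and Vector-Valued Functions}\label{sec:vectors}
This section proves Theorem~\ref{thm:simul}.

\subsection{From scalars to vectors}
The first step is a statement of Grothendieck type, closely related to the factorization theorems of Maurey~\cite{Maurey}. Grothendieck's inequality was applied to extractors by Berta, Fawzi and Scholz~\cite{BFS}. We need the failure probability to stay close to $\beta$, so we give a direct proof. Its use of a power series is inspired by Krivine~\cite{Krivine}.

\begin{lemma}\label{lem:hilbert}
Let $G$ be an $(\alpha,\beta)$ sampler, let $F$ map $V_0$ to unit vectors of a real Hilbert space, and let $0<\delta\le1$. Then
\[
\Pr_{S\sim\pi}\big[\norm{\Delta_SF}>144\alpha/\delta^2\big]\le(1+\delta)\beta.
\]
\end{lemma}

\begin{proof}
Let $Q_0$ be the Gram matrix of $F$, let $\tau=\delta/6$, and let $h(u)=\sinh u-u$. Write $h[Q]$ for $h$ applied to each entry of $Q$. On $I=[-2\tau^2,2\tau^2]$ we have $0\le\tau^{-3}h'(u)\le0.6\,\tau^{-3}u^2\le\frac12$. So for $|c|\le1$, the map $u\mapsto\tau^2c+\tau^{-3}h(u)$ is a contraction of $I$ into itself. Iterating entrywise from the zero matrix, we converge to a solution of
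\[
Q=\tau^2Q_0+\tau^{-3}h[Q].
\]
The Taylor coefficients of $h$ are nonnegative. By the Schur product theorem all the iterates are positive semidefinite, and hence so are $Q$ and $h[Q]$. It follows that
\[
Q\succeq\tau^2Q_0\qquad\text{and}\qquad h[Q]\preceq\tau^3Q.
\]
All diagonal entries of $Q$ have the same value $\nu\le2\tau^2$.

Draw a centered Gaussian vector $g$ with covariance $Q$, and put $f(i)=e^{\nu/2}\sin g(i)\in[-2,2]$. The Gaussian characteristic function gives $\E f(i)f(j)=\sinh Q_{ij}$, and Gaussian integration by parts gives $\E f(i)g(j)=Q_{ij}$. So $f-g$ is centered, with covariance $h[Q]$.

Fix $S$ with $\norm{\Delta_SF}>144\alpha/\delta^2=4\alpha/\tau^2$. The variable $\Delta_Sg$ is a centered Gaussian with standard deviation $v\ge\tau\norm{\Delta_SF}$, and $\E(\Delta_S(f-g))^2\le\tau^3v^2$. Consequently
\[
\Pr[|\Delta_Sg|\le2\tau v]\le2\tau,\qquad\Pr[|\Delta_S(f-g)|\ge\tau v]\le\tau .
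\]
So $|\Delta_Sf|>\tau v>4\alpha$ with probability at least $1-3\tau=1-\delta/2$.

On the other hand, for every outcome of $f$, the sets with $|\Delta_Sf|>4\alpha$ have weight at most $\beta$. Averaging over $f$, the sets with $\norm{\Delta_SF}>144\alpha/\delta^2$ have weight at most $\beta/(1-\delta/2)\le(1+\delta)\beta$.
\end{proof}

\subsection{From vectors to simultaneous sampling}
A typical set estimates a random function well, except with probability $O(\beta/\theta)$. This leaves room to shift the distribution of the random function in a direction that depends on the set.

\begin{proof}[Proof of Theorem~\ref{thm:simul}]
By adding a coordinate, on which $a$ vanishes, we may assume $\norm{b_j}=1$ for all $j$. Let $g$ be a standard Gaussian vector, and let $\mathbf i=\sqrt{-1}$. The random variables $F(j)=e^{\mathbf i\ip g{b_j}}$ are unit vectors in complex $L_2$, which we view as a real Hilbert space. Put $Z_S=\Delta_SF$. By Lemma~\ref{lem:hilbert}, outside sets of total weight at most $(1+\delta)\beta\le\beta+\sigma$,
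\begin{equation}\label{eq:l2}
\norm{Z_S}_2\le144\alpha/\delta^2.
\end{equation}

For each fixed $g$, the sampling property applied to the real and imaginary parts gives $\Pr_S[|Z_S|>3\alpha]\le2\beta$. Let $p_S=\Pr_g[|Z_S|>3\alpha]$. By Markov's inequality, outside sets of total weight at most $\sigma$,
\begin{equation}\label{eq:tail}
p_S\le\min\{1,2\beta/\sigma\}\le7\beta/\theta .
\end{equation}
The last inequality is trivial if $\theta\le7\beta$, and otherwise follows from $\sigma\ge2\theta/7$. Let $B$ consist of the sets that violate~\eqref{eq:l2} or~\eqref{eq:tail}.

Fix $S\notin B$ and $a$ with $\norm a^2\le\Lambda$. Let $\rho=\exp(\ip ag-\norm a^2/2)$ be the density of the law of $g+a$ with respect to that of $g$. Then
\[
\E\rho=1,\qquad\E\rho^4=e^{6\norm a^2}\le e\theta/\beta,\qquad\E[\rho F(j)]=e^{-1/2}e^{\mathbf i\ip a{b_j}} .
\]
Split according to whether $|Z_S|\le3\alpha$, and apply H\"older's inequality with exponents $2,4,4$:
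\[
e^{-1/2}\big|\Delta_S\big(j\mapsto e^{\mathbf i\ip a{b_j}}\big)\big|=|\E[\rho Z_S]|\le3\alpha+\norm{Z_S}_2\big(p_S\E\rho^4\big)^{1/4}\le3\alpha+(7e)^{1/4}\,\frac{144\alpha}{\delta^2}.
\]
Thus $|\Delta_S(j\mapsto e^{\mathbf i\ip a{b_j}})|\le600\alpha/\delta^2=\alpha_*$. Multiply by $e^{\mathbf i\varphi}$ and take imaginary parts.
\end{proof}

\section{Limits of List-Decoding with Samplers}
In this section the alphabet is binary and $\alpha,\beta,\gamma\in(0,\frac12]$ are constants.

\subsection{Combinatorial limits}
\begin{claim}\label{claim:limits}
Consider the length of the list needed for error $\eps$ and agreement $\gamma$, in the worst case over $(\alpha,\beta)$ samplers and received words.
\begin{enumerate}
\item If $\gamma\le\beta$ and $\eps<\frac12$, it is exponential in $n$.
\item If $\eps<\alpha/2$, it is exponential in $n$.
\item If $\eps<\frac14$, it is at least $\lfloor1/\gamma\rfloor$.
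\item If $\eps<\frac14\min\{1,\alpha\sqrt\beta/\gamma\}$, it is unbounded.
\end{enumerate}
\end{claim}

\begin{proof}
In the first three items, $\mu$ and the $\mu_S$ are uniform. For the first, take the sets $[n]$ and $\{1\}$, with weights $1-\beta$ and $\beta$. Then half of all strings have agreement at least $\gamma$. For the second, take a single set that omits $\lfloor\alpha n\rfloor$ coordinates, which are then unconstrained. In both cases the bound follows from the volume of a Hamming ball. For the third, take $\lfloor1/\gamma\rfloor$ copies of $[n]$ that carry distinct Hadamard codewords.

The fourth item uses a folded long code, over the alphabet $\{\pm1\}$. The ground set is $\{y\in\{\pm1\}^R:y_1=1\}$, with the uniform distribution. To draw a set $S$, put each index of $[R]$ in $J$ independently with probability $2\gamma$, and choose $u\in\{\pm1\}^J$ uniformly. To draw from $\mu_S$, extend $u$ uniformly to $y\in\{\pm1\}^R$ and output $y_1y$. Let $z_S(y_1y)=y_1$. This is well defined if $J\ne\emptyset$, and otherwise we choose $z_S$ arbitrarily.

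The string $x^{(j)}:y\mapsto y_j$ agrees with $z_S$ whenever $j\in J$ and $u_j=1$, which has probability $\gamma$. These $R$ strings are at pairwise distance $\frac12$. A $[0,1]$-valued function $f$ on the ground set extends to an even function on the cube, so its Fourier expansion gives
\[
\E_S(\Delta_Sf)^2=\sum_{|I|\ge2}(2\gamma)^{|I|}\hat f(I)^2\le\gamma^2 .
\]
We therefore have a $(\gamma/\sqrt\beta,\beta)$ sampler. Let $\rho=\min\{1,\alpha\sqrt\beta/\gamma\}$. Add one coordinate, with a fixed symbol, that has weight $1-\rho$ in $\mu$ and in every $\mu_S$. This scales all deviations and distances by $\rho$. The result is an $(\alpha,\beta)$ sampler with $R$ strings of agreement at least $\gamma$ at pairwise distance $\rho/2>2\eps$, and $R$ is arbitrary.
\end{proof}

\subsection{A computational limit}
Let $Q$ be a distribution on $\{0,1\}^d$ under which every two coordinates are uniform and independent. A \emph{sample} is a pair $(I,b)$, where $I$ is a uniformly random $d$-tuple of distinct elements of $[n]$ and $b\in\{0,1\}^d$. In the \emph{null} distribution $b$ is uniform. In the distribution \emph{planted} at $x\in\{0,1\}^n$ we have $b=x|_I\oplus e$. Here $e$ is independent of $I$, and is drawn from $Q$ with probability $\frac12$ and uniformly otherwise.

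\begin{conjecture}[Special case of the conjecture of~\cite{FPV}]\label{conj}
For every such $Q$ and every constant $M$, no randomized polynomial time algorithm, given $Mn$ independent samples, decides with probability at least $2/3$ whether they are null or planted at some $x$.
\end{conjecture}

Feldman, Perkins and Vempala conjecture that $\widetilde\Omega(n^{3/2})$ samples are needed, and prove corresponding lower bounds for statistical algorithms.

\begin{theorem}\label{thm:hard}
There is an absolute constant $c>0$ such that the following holds under Conjecture~\ref{conj}. Let $\alpha,\beta,\gamma\in(0,\frac12]$ and
\[
\eps\le c\min\Big\{1,\ \alpha+\frac\alpha{\sqrt{\gamma\ln(1/\beta)}}\Big\}.
\]
Then no randomized polynomial time algorithm approximate-list-decodes $E_G$ from agreement $\gamma$, with error $\eps$ and success probability $0.9$, on all $(\alpha,\beta)$ samplers $G$.
\end{theorem}

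\begin{proof}
Let $\gamma_1$ be a small absolute constant. Suppose that $\gamma>\gamma_1$ or $\gamma\ln(1/\beta)\ge1$. For small enough $c$ we then have $\eps<\alpha/2$, and the second item of Claim~\ref{claim:limits} applies. So assume that $\gamma\le\gamma_1$ and $\eps\le2c\min\{1,\alpha/\sqrt{\gamma\ln(1/\beta)}\}$.

Choose $d=2^j-1$ with $\frac1{8\gamma}<d+1\le\frac1{4\gamma}$. Let $Q$ be uniform on the Hadamard code of length $d$, whose $d+1$ words are the linear forms on $\mathbb F_2^j\setminus\{0\}$. Every two coordinates of $Q$ are uniform and independent, and $\Pr[e=0]\ge2\gamma$. Put
\[
k=\Big\lceil\sqrt{4\ln(4/\beta)/(\alpha^2d)}\,\Big\rceil .
\]
For small enough $c$ we have $\eps\le1/(16k)$. Below, $M$ is a sufficiently large constant that depends on $\alpha,\beta,\gamma$.

\paragraph{The sampler.}
Given $Mn$ samples, we build an unweighted graph. Its ground set consists of $k$ copies of $[n]$ and $(k^2-k)n$ dummy coordinates. A sample $(I,b)$ gives a set $S$ made of the $k$ copies of $I$ and $(k^2-k)d$ random distinct dummies. The view $z_S$ equals $b$ on each copy and $0$ on the dummies.

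Fix $f:V_0\to[0,1]$. Its average on $S$ is an unbiased estimate of its global average. This estimate is a sum of $d$ terms in $[0,\frac1{kd}]$ and, independently, at most $k^2d$ terms in $[0,\frac1{k^2d}]$. Hoeffding's moment generating function bound also holds for sampling without replacement~\cite{Hoeffding}, so
\[
\Pr[|\Delta_Sf|\ge\alpha/2]\le2\exp(-\alpha^2k^2d/4)\le\beta/2 .
\]
Rounding $f$ down to multiples of $\alpha/2$ changes $\Delta_Sf$ by less than $\alpha/2$, and there are at most $(2/\alpha+1)^{k^2n}$ rounded functions. A Chernoff bound over the $Mn$ sets and a union bound show that the graph is an $(\alpha,\beta)$ sampler with probability $1-o(1)$.

\paragraph{The distinguisher.}
The \emph{score} of $y\in\{0,1\}^n$ is the fraction of samples with $\dist(y|_I,b)\le\frac14$. With probability $1-o(1)$, all $2^n$ scores are within $\gamma/4$ of their expectations. Run the supposed decoder for its time bound. Accept if the restriction of some output string to some copy of $[n]$ has score at least $\gamma$.

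In the null case every expected score is at most $e^{-d/8}$, which is at most $\gamma/2$ because $\gamma\le\gamma_1$. So we accept with probability $o(1)$.

In the planted case, the string made of $k$ copies of $x$ and zeros has agreement at least $\gamma$ with probability $1-o(1)$. If the decoder succeeds, it outputs a string that differs from this one in at most $\eps k^2n$ places. On some copy we then get $y$ with $\dist(x,y)\le\eps k\le\frac1{16}$. By Markov's inequality, every such $y$ has expected score at least $\frac34\Pr[e=0]\ge\frac32\gamma$. So we accept with probability at least $0.9-o(1)$, contradicting Conjecture~\ref{conj}.
\end{proof}

\appendix
\section{A Fast Algorithm for the Quadratic Form}\label{app:sdp}
We prove Lemma~\ref{lem:sdp}. Let $p=2\lceil\log_2N\rceil$ and $\xi=1/(256p)$. The algorithm keeps weights $d_i$ for $i\in V_0$, all initially $1$. Let $d=\sum_id_i$, and let $D$ be the diagonal matrix with $d_i$ on block $i$. Let $M=D^{-1/2}KD^{-1/2}$, with largest eigenvalue $\lambda$. Then
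\begin{equation}\label{eq:dual}
\opt(K)\le d\lambda,\qquad\lambda\le(\tr M^p)^{1/p}\le2\lambda,\qquad\tr M^{p+1}\ge\tfrac\lambda2\tr M^p .
\end{equation}
The first inequality holds because $f^\top Kf\le\lambda\sum_id_i\norm{f(i)}^2$. The others follow from $N^{1/p}\le2$ and the power mean inequality.

\paragraph{One iteration.}
Compute $R=M^{p/2}\Pi$. In the deterministic version $\Pi=I$. In the randomized version $\Pi$ is a fresh $|\Omega|\times k$ matrix of independent centered Gaussians of variance $1/k$. By the Johnson--Lindenstrauss lemma, except with probability $Ne^{-\Omega(k)}$, multiplication by $\Pi$ preserves the squared norm of every row of $M^{p/2}$ and of $M^{(p+1)/2}$ within a factor of $2$. Assume that it does. If $R=0$ then $K=0$, and we return $F=0$. Otherwise let
\[
H=\Big\{i:\ \norm{R_i}_F^2>1024\,\frac{d_i}d\,\norm R_F^2\Big\},
\]
and let $P_H$ be the projection on the blocks in $H$. Note that $\sum_{i\in H}d_i\le d/1024$.

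\paragraph{Case 1: $\norm{P_HR}_F^2\le\norm R_F^2/32$.}
Return
\[
F=\frac{\sqrt{d/1024}}{\norm R_F}\,D^{-1/2}(I-P_H)R .
\]
Its width is at most $1$ by the definition of $H$. By~\eqref{eq:dual},
\[
\norm{M^{1/2}R}_F^2\ge\tfrac12\tr M^{p+1}\ge\tfrac\lambda8\norm R_F^2,\qquad\text{whereas}\qquad\norm{M^{1/2}P_HR}_F^2\le\tfrac\lambda{32}\norm R_F^2 .
\]
The triangle inequality gives $\norm{M^{1/2}(I-P_H)R}_F^2\ge\frac\lambda{32}\norm R_F^2$. Hence $\tr(F^\top KF)\ge2^{-15}d\lambda\ge\kappa\opt(K)$.

\paragraph{Case 2: $\norm{P_HR}_F^2>\norm R_F^2/32$.}
Now $\tr(P_HM^p)\ge\frac1{128}\tr M^p$. Divide $d_i$ by $1-\xi$ for each $i\in H$, and start a new iteration. The new matrix $M'$ satisfies $\tr (M')^p=\tr(M-\xi MP_H)^p$. Expand this power. By H\"older's inequality for Schatten norms, each product of $p$ factors from $\{M,MP_H\}$ has trace at most $\tr M^p$ in absolute value. Therefore
\[
\frac{\tr (M')^p}{\tr M^p}\le1-\frac{p\xi}{128}+\sum_{j\ge2}\binom pj\xi^j\le1-\frac{p\xi}{128}+(p\xi)^2=1-\frac{p\xi}{256}.
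\]
Meanwhile $d$ grows by a factor of at most $1+\xi/512$. So the quantity $d\,(\tr M^p)^{1/p}$ is multiplied by at most $e^{-\xi/512}$.

\paragraph{Number of iterations.}
By~\eqref{eq:dual}, this quantity is always at least $\opt(K)$. Initially it is at most $2N\opt(K)$, since a top unit eigenvector of $K$ is feasible for $\opt(K)$. So there are $O(\xi^{-1}\log N)=O(\log^2N)$ iterations, and the randomized version is cut off after this many. Each iteration takes $p/2$ products with $K$ per column of $\Pi$. A union bound over the iterations completes the proof.\qed

\end{document}
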